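# Optimal Space Bounds for Standard Conditional Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space needed to decide the conditional logic CK and its extensions by any combination of the axioms ID, MP, CS and CEM. For formulas with $n$ symbols, we show that CK+MP and CK+MP+ID are decidable in deterministic space $O(n^2)$, and that all the other systems are decidable in deterministic space $O(n)$. The earlier bounds were $O(n\log n)$ for CK and CK+ID, and $O(n^2\log n)$ or an unspecified polynomial for the rest. The new bounds are optimal under standard hypotheses. Space $o(n)$ for any of the systems would refute the Exponential Time Hypothesis. Space $o(n^2)$ for CK+MP or CK+MP+ID would improve Savitch's theorem.

## 1. Introduction

Conditional logics go back to the work of Stalnaker [1968] and Lewis [1973] on counterfactuals, and are also used to describe defaults, belief change and causation. In the selection function semantics [Chellas 1975; Nute 1980], the conditional $A\Rightarrow B$ is a modality applied to $B$ and indexed by the proposition that $A$ expresses. The least logic of this kind is CK. Its standard extensions add identity (ID), conditional modus ponens (MP), strong centering (CS) or conditional excluded middle (CEM).

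Olivetti, Pozzato and Schwind [2004], extending [Olivetti and Schwind 2001], used labelled sequent calculi to decide CK{+ID} in space $O(n\log n)$. (Braces mark an optional axiom.) For CK+MP{+ID} they conjectured the bound $O(n^2\log n)$. The journal version of their paper [Olivetti et al. 2007] proves this bound for all combinations of the four axioms that do not contain both MP and CEM. Pattinson and Schröder [2011] placed the remaining combinations in PSPACE. To our knowledge these are the best space bounds available.

In this work we improve the bound for every combination.

| System | Earlier bound | New bound |
|---|---|---|
| CK{+ID} | $O(n\log n)$ | $O(n)$ |
| with CS or CEM, but not both MP and CEM | $O(n^2\log n)$ | $O(n)$ |
| with both MP and CEM | polynomial | $O(n)$ |
| CK+MP{+ID} | $O(n^2\log n)$ | $O(n^2)$ |

We also prove matching conditional lower bounds. In particular, the last row is not an artefact of our method: a linear space algorithm for CK+MP would show that deterministic and nondeterministic linear space coincide.

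The main obstacle to linear space has no counterpart in modal logic. Two conditionals interact when their antecedents are logically equivalent, so a decision procedure must call itself to find out which modalities are the same. The obvious table of equivalence classes takes $n\log n$ bits. Recomputing the classes on demand may stack up linearly many calls of linear size. We show that comparing two formulas of length at most $m$ requires recursive calls only on formulas of length at most $m/2$. A second obstacle arises when CS and ID are both present, because an antecedent must then be evaluated at a world and again at its successors. We handle this by passing on only the shortest antecedent of each class.

Section 2 recalls the systems. Section 3 gives one decision procedure for all of them, and Section 4 analyzes its space requirements. Section 5 contains the lower bounds. Section 6 discusses related work and the origin of the ideas we use.

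## 2. Conditional Logics

Formulas are built from propositional variables and $\bot$ by the connectives $\to$ and $\Rightarrow$. We put $\neg A=A\to\bot$, $\top=\neg\bot$ and $A\wedge B=\neg(A\to\neg B)$. These abbreviations change lengths only by a constant factor.

A *model* is a triple $\langle W,f,[\,]\rangle$. Here $W$ is a nonempty set of worlds, $f:W\times 2^W\to 2^W$ is the selection function, and $[\,]$ assigns a subset of $W$ to each variable. The evaluation extends classically to $\bot$ and $\to$, and
$$[A\Rightarrow B]=\{w\in W\mid f(w,[A])\subseteq[B]\}.$$
We consider the following conditions, for all $w\in W$ and $X\subseteq W$.

| Name | Axiom | Model condition |
|---|---|---|
| ID | $A\Rightarrow A$ | $f(w,X)\subseteq X$ |
| MP | $(A\Rightarrow B)\to(A\to B)$ | if $w\in X$ then $w\in f(w,X)$ |
| CS | $(A\wedge B)\to(A\Rightarrow B)$ | if $w\in X$ then $f(w,X)\subseteq\{w\}$ |
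| CEM | $(A\Rightarrow B)\vee(A\Rightarrow\neg B)$ | $f(w,X)$ has at most one element |

The value $f(w,X)=\{w\}\cap X$ meets all four conditions. It therefore makes no difference whether they are imposed on all sets $X$ or only on those of the form $[A]$.

A *system* is a set $S$ of these conditions. MP and CEM together imply CS, so **we assume that a system containing MP and CEM also contains CS**. This leaves fourteen systems. The logic CK+$S$ is the set of formulas valid in all models satisfying $S$.

We fix $S$, and all semantic notions refer to its models. We write $A\equiv B$ if $[A]=[B]$ in every model. Replacing a subformula by an equivalent one yields an equivalent formula.

**Definition 2.1 (Centred and linear systems).** $S$ is *centred* if it contains MP or CS. It is *linear* if it is not centred or contains CS.

Thus every system is linear except $\{\mathrm{MP}\}$ and $\{\mathrm{MP},\mathrm{ID}\}$.

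For algorithms, formulas are words in prefix notation. As in [Olivetti et al. 2004], the *length* $|A|$ is the number of symbols. The *degree* of $A$ is the nesting depth of $\Rightarrow$, counting both arguments. An input of length $n$ is on a read-only tape, and its variables have names of $O(\log n)$ bits. Space means the work space of a deterministic Turing machine, in bits.

A *node* of a formula is an occurrence of a subformula, and is identified by its first position. Two nodes are either disjoint or one lies inside the other; every node lies inside itself. The two sons of a conditional node $c$ are $\operatorname{ant}(c)$ and $\operatorname{con}(c)$. Nodes of the form $\operatorname{ant}(c)$ are *antecedent nodes*. We apply truth, equivalence and length to a node by applying them to its formula.

## 3. A Decision Procedure for Conditional Logics

Fix a formula $F$. A *goal* is a nonempty partial function $g$ from the nodes of $F$ to $\{0,1\}$. A world *satisfies* $g$ if every node $b\in\operatorname{dom}g$ has truth value $g(b)$ there. One may read $g$ as a sequent, with the nodes of value 1 on the left and those of value 0 on the right. The sequent is valid exactly when $g$ is unsatisfiable. The degree of $g$ is the largest degree of a node in its domain.

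**Definition 3.1 (Expansion).** Let $v$ be a goal extending $g$. Partition the conditional nodes in $\operatorname{dom}v$ into *blocks*, putting two nodes in the same block when their antecedents are equivalent. We call $v$ an *expansion* of $g$ if the following hold.

- **(E0)** A node $b\notin\operatorname{dom}g$ belongs to $\operatorname{dom}v$ if and only if it has a father $c\in\operatorname{dom}v$ and one of these cases applies:
  - $c$ is an implication;
  - $S$ is centred and $b=\operatorname{ant}(c)$;
  - $S$ is centred, $b=\operatorname{con}(c)$ and $v(\operatorname{ant}(c))=1$.
- **(E1)** On its domain, $v$ gives 0 to $\bot$, gives equal values to occurrences of the same variable, and respects the truth table of $\to$.
- **(E2)** If $S$ is centred, the antecedents of the members of a block all have the same value. A block is called *factual* if $S$ is centred and this value is 1.
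- **(E3)** If $\mathrm{MP}\in S$, then $v(c)\le v(\operatorname{con}(c))$ for every member $c$ of a factual block.
- **(E4)** If $\mathrm{CS}\in S$ and $K$ is a factual block, then either $v(c)=1$ for all $c\in K$, or $v(c)=v(\operatorname{con}(c))$ for all $c\in K$.

For a block $K$, let $a_K$ be the leftmost among the shortest antecedents of its members.

**Definition 3.2 (Successor goals).** Let $v$ be an expansion and let $c$ belong to a block $K$. We call $c$ *pending* if $v(c)=0$, except that when $\mathrm{CS}\in S$ no member of a factual block is pending. For pending $c$, the *successor goal* $g_{v,c}$ consists of the following assignments:

- $\operatorname{con}(c)\mapsto0$;
- $\operatorname{con}(c')\mapsto1$ for every $c'\in K$ with $v(c')=1$;
- if $\mathrm{CEM}\in S$, $\operatorname{con}(c')\mapsto0$ for every $c'\in K$ with $v(c')=0$;
- if $\mathrm{ID}\in S$, $a_K\mapsto1$.

Every node in $\operatorname{dom}v$ lies inside a node of $\operatorname{dom}g$. Hence $g_{v,c}$ has smaller degree than $g$.

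To treat the blocks independently, we need a model that separates inequivalent antecedents.

**Lemma 3.3 (Universal model).** *There is a model $\mathcal U$ in which every satisfiable formula is true at some world. In particular, every satisfiable goal is satisfied in $\mathcal U$, and $[A]_{\mathcal U}=[B]_{\mathcal U}$ if and only if $A\equiv B$.*

*Proof.* Choose pairwise disjoint models $\langle W_i,f_i,[\,]_i\rangle$, one for each satisfiable formula. On their union put $f(w,X)=f_i(w,X\cap W_i)$ for $w\in W_i$, and keep the values of the variables. Each condition in $S$ is inherited. By induction on $A$ we have $[A]\cap W_i=[A]_i$. ∎

**Theorem 3.4 (Soundness and completeness).** *A goal $g$ is satisfiable if and only if it has an expansion $v$ such that $g_{v,c}$ is satisfiable for every pending $c$.*

*Proof.* Suppose that $w$ satisfies $g$. Define $v$ from the root downwards, using (E0) for the domain and truth at $w$ for the values. Then (E1) and (E2) hold.

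If $K$ is factual, then $w\in[a_K]$. Under MP we get $w\in f(w,[a_K])$, which gives (E3). Under CS the set $f(w,[a_K])$ is $\emptyset$ or $\{w\}$, which gives (E4).

Let $c\in K$ be pending. Some $u\in f(w,[a_K])$ falsifies $\operatorname{con}(c)$, and this $u$ satisfies the consequents of the true members of $K$. Under CEM it is the only selected world, so it falsifies the consequents of all false members. Under ID it satisfies $a_K$. Thus $u$ satisfies $g_{v,c}$.

Conversely, let $v$ be as in the statement, and write $\mathcal U=\langle W,f,[\,]\rangle$. For each pending $c$ choose $u_c\in W$ satisfying $g_{v,c}$. Under CEM this goal depends only on the block of $c$, and we choose the same world for all pending members of a block.

We add a new world $r$. A variable is true at $r$ when $v$ gives value 1 to one of its occurrences. For $w\in W$ put $f'(w,X)=f(w,X\setminus\{r\})$. This preserves the conditions of $S$, and the truth value of every formula, at the old worlds.

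Say that $X\subseteq W\cup\{r\}$ *belongs to* the block $K$ if $X\setminus\{r\}=[a_K]$ and, in case $S$ is centred, $r\in X$ exactly when $K$ is factual. By Lemma 3.3, a set belongs to at most one block. Let $Y_K$ consist of

- the worlds $u_c$ for the pending $c\in K$, and
- the world $r$, provided that $K$ is factual and either $\mathrm{MP}\in S$ or some member of $K$ has value 0.

Put $f'(r,X)=Y_K$ if $X$ belongs to $K$, and $f'(r,X)=\{r\}\cap X$ if $X$ belongs to no block. We check each condition of $S$ at $r$, for a set $X$ belonging to $K$.

- ID: each $u_c$ is in $[a_K]\subseteq X$. If $r\in Y_K$, then $K$ is factual, so $r\in X$.
- MP: if $r\in X$, then $K$ is factual, so $r\in Y_K$.
- CS: if $r\in X$, then $K$ is factual and has no pending member, so $Y_K\subseteq\{r\}$.
- CEM: $Y_K$ contains at most one old world. If $r\in Y_K$, then $S$ is centred, so it contains CS by our convention. Then $Y_K=\{r\}$.

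It remains to show, by induction on length, that every $b\in\operatorname{dom}v$ has truth value $v(b)$ at $r$. Atoms and implications are covered by (E0) and (E1). Let $c$ be a conditional in a block $K$. The new extension of $\operatorname{ant}(c)$ belongs to $K$; for centred $S$ this uses (E2) and the induction hypothesis. So $c$ is true at $r$ if and only if $\operatorname{con}(c)$ is true throughout $Y_K$.

Suppose $v(c)=1$. The old worlds in $Y_K$ satisfy $\operatorname{con}(c)$ by their choice. If $r\in Y_K$, then $v(\operatorname{con}(c))=1$. This follows from (E3) if $\mathrm{MP}\in S$, and from the second alternative of (E4) otherwise. By induction $r$ satisfies $\operatorname{con}(c)$ too.

Suppose $v(c)=0$. If $c$ is pending, then $u_c\in Y_K$ falsifies $\operatorname{con}(c)$. Otherwise $\mathrm{CS}\in S$ and $K$ is factual. Then $r\in Y_K$, and $v(\operatorname{con}(c))=0$ by (E4), so by induction $r$ falsifies $\operatorname{con}(c)$. ∎

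The theorem yields the following procedure, which terminates because degrees decrease.

> $\operatorname{Sat}(g)$: run through the expansions $v$ of $g$ in lexicographic order. For each $v$, call $\operatorname{Sat}(g_{v,c})$ for the pending nodes $c$ from left to right. Return *true* if for some $v$ all these calls return *true*, and *false* otherwise.

The procedure must also compute the blocks. How we do this depends on the system.

## 4. Space Analysis of the Procedure

### 4.1 Complexity of CK+MP{+ID}

For the two systems that are not linear, a direct implementation suffices.

**Theorem 4.1 (Space complexity of CK+MP{+ID}).** *In every system, validity of a formula of length $n$ and degree $d$ is decidable in space $O(n(d+1))$. In particular, CK+MP and CK+MP+ID are decidable in space $O(n^2)$. Validity is also decidable, by a separate algorithm, in time $2^{O(n)}$.*

*Proof.* The formula is valid if and only if the goal that gives 0 to its root is unsatisfiable. Let $a,a'$ be the antecedents of two distinct conditionals met while expanding $g$. Then $a\equiv a'$ if and only if both goals $\{a\mapsto1,a'\mapsto0\}$ and $\{a\mapsto0,a'\mapsto1\}$ are unsatisfiable. These goals have smaller degree than $g$, so Sat can compute the blocks by calling itself.

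At most $d+1$ calls are then open at any time. Each stores a constant number of counters, sets of nodes and goals. A goal is a word of length $n$ over $\{0,1,\text{undefined}\}$, so each call needs $O(n)$ bits.

For the time bound, tabulate the answers for the at most $3^n$ goals in order of increasing degree. Each goal has at most $3^n$ candidate expansions. ∎

### 4.2 Bound for the Stack in the Linear Systems

For the rest of Section 4, $S$ is linear. In this subsection we assume an oracle for the equivalence of antecedents.

A formula is *pruned* if no antecedent node is equivalent to an antecedent node lying properly inside it. A goal is *separated* if the nodes of its domain are pairwise disjoint. Its *weight* $\|g\|$ is then the sum of the lengths of these nodes.

**Lemma 4.2 (Loss of weight).** *Let $F$ be pruned, let $g$ be separated, and let $v$ be an expansion of $g$. Let $c$ be a pending node whose block $K$ has at least two members. Then $g_{v,c}$ is separated, and*
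$$\|g_{v,c}\|\le\|g\|-\tfrac12|\operatorname{dom}v|.$$

*Proof.* Let $T$ be the set of nodes lying inside a node of $\operatorname{dom}g$, so that $|T|=\|g\|$ and $\operatorname{dom}v\subseteq T$. Let $Z\subseteq T$ be the set of nodes lying inside the consequent of a member of $K$.

Since $S$ is linear and $c$ is pending, $K$ is not factual. Since $g$ is separated, $Z$ does not meet $\operatorname{dom}g$. By (E0), $Z$ therefore does not meet $\operatorname{dom}v$.

In particular, no member of $K$ lies inside the consequent of another. No member lies inside the antecedent of another either, because $F$ is pruned. So the members of $K$ are pairwise disjoint, and $g_{v,c}$ is separated.

Put $t=|T\setminus Z|$. The set $T\setminus Z$ contains $\operatorname{dom}v$, so $t\ge|\operatorname{dom}v|$. It also contains all nodes inside the antecedents of two members of $K$, so $t\ge2|a_K|$. Hence
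$$\|g_{v,c}\|\le|Z|+|a_K|\le\|g\|-t+t/2\le\|g\|-\tfrac12|\operatorname{dom}v|.\qquad∎$$

**Proposition 4.3 (Linear space with an oracle).** *Satisfiability of $F$ is decidable in space $O(|F|)$, given an oracle for the equivalence of antecedent nodes of $F$. The algorithm reads $F$ only by asking which kind of symbol stands at a position, and whether two positions carry the same variable.*

*Proof.* We proceed in three steps.

*Pruning.* Suppose that an antecedent node $a$ properly contains an equivalent antecedent node $a'$. Delete the symbols of $a$ outside $a'$, thereby replacing $a$ by $a'$. The formula starting at each surviving position is equivalent to the one that started there before. Moreover, each antecedent position of the new formula was an antecedent position of the old one. So the same oracle still applies.

We repeat this until the formula is pruned, recording the deletions with one bit per position. From now on $F$ denotes the pruned formula. Fathers and sons of nodes can be found with counters.

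*Blocks with one member.* If $c$ is pending and its block is $\{c\}$, then $g_{v,c}$ depends only on $c$. It is the separated goal $g_c$ that gives 0 to $\operatorname{con}(c)$ and, under ID, gives 1 to $\operatorname{ant}(c)$.

We keep a table with one bit for each conditional node $c$, recording whether $g_c$ is satisfiable. We modify Sat so that it consults the table for blocks with one member, and makes recursive calls only for larger blocks. A run on $g_c$ meets only conditionals properly inside $c$. So we can fill the table by running the modified procedure on the goals $g_c$, in order of increasing $|c|$. Finally we run it on the goal that gives 1 to the root of $F$. All these runs reuse the same space.

*The stack.* Consider one run, starting from a separated goal $g_0$. At any moment the suspended calls have data $(g_i,v_i,c_i)$ for $0\le i<k$, where $g_{i+1}=g_{v_i,c_i}$ and $g_k$ is the goal of the active call. By Lemma 4.2 all the $g_i$ are separated, and
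$$\sum_{i<k}|\operatorname{dom}v_i|\le2\|g_0\|\le2|F|.$$
We store $g_0$ and the data of the active call in full. For the $i$-th suspended call we store only the list of values of $v_i$, in order of position, with a mark on the value of $c_i$. By the inequality, these lists and their separators occupy $O(|F|)$ bits.

No information is lost. By (E0), whether a node is in $\operatorname{dom}v_i$ depends only on $g_i$ and on the restriction of $v_i$ to earlier positions. A scan from left to right thus recovers $v_i$ and $c_i$ from $g_i$ and the list. With the oracle we then obtain $g_{i+1}$.

When a call returns, we replay the stack from $g_0$ in this way, reusing $O(|F|)$ bits of scratch space, until the last suspended call is restored. That call resumes with its next pending node or its next expansion. ∎

### 4.3 Elimination of the Equivalence Oracle

Fix an input formula $D$ of length $n$, and let $\Sigma_m$ be the set of its subformulas of length at most $m$. We reduce equivalence in $\Sigma_m$ to equivalence in $\Sigma_{m/2}$, where $m$ is a power of two with $2\le m\le2n$. The idea is to rewrite the two given formulas so that long antecedents are equivalent only when they are identical.

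Let $\operatorname{Ant}(G)$ be the set of formulas that occur in $G$ as the antecedent of a conditional.

**Definition 4.4 (Reduced set).** A finite set $\Theta$ of formulas is *reduced* if

1. $\Sigma_{m/2}\subseteq\Theta$;
2. $\operatorname{Ant}(E)\subseteq\Theta$ for every $E\in\Theta$;
3. whenever two distinct members of $\Theta$ are equivalent, both belong to $\Sigma_{m/2}$.

The set $\Sigma_{m/2}$ is reduced. Equivalence of two members of a reduced set is decided as follows.

> **(∗)** If the two words are identical, answer yes. Otherwise search for both among the members of $\Sigma_{m/2}$. If both are found, use an equivalence test for $\Sigma_{m/2}$. If not, answer no.

Let $P\in\Sigma_m$ and let $\Theta$ be reduced. Any two antecedent nodes of $P$ of length greater than $m/2$ overlap. They therefore form a chain $H_1,\dots,H_r$, each lying properly inside the next, where possibly $r=0$. Put $H_{r+1}=P$, and write $H_{i+1}=\alpha_iH_i\beta_i$ as words. Define
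$$G_1=H_1,\qquad G_{i+1}=\alpha_iE_i\beta_i\quad(1\le i\le r).$$
Here $E_i$ is a member of $\Theta\cup\operatorname{Ant}(G_i)$ equivalent to $G_i$, if there is one, and $E_i=G_i$ otherwise. We call $G_{r+1}$ a *normal form of $P$ over $\Theta$*.

In the next lemma a *factor* of a word is a contiguous part of it, whereas a *subsequence* need not be contiguous. Both may be empty.

**Lemma 4.5 (Normal forms).** *For $1\le i\le r+1$:*

1. *$G_i\equiv H_i$;*
2. *$\Theta\cup\operatorname{Ant}(G_i)$ is reduced;*
3. *$G_i=\alpha\zeta\beta$, where $\alpha$ and $\beta$ are subsequences of $H_i$, and $\zeta$ is a factor of a member of $\Theta$.*

*Proof.* By induction on $i$. For $i=1$ we have $\operatorname{Ant}(H_1)\subseteq\Sigma_{m/2}$, and we take $\alpha=H_1$ with $\zeta$ and $\beta$ empty. In the inductive step, item 1 follows by replacement of equivalents.

For item 2, note that no antecedent node of $P$ lies strictly between $H_i$ and $H_{i+1}$. Also, the antecedent nodes disjoint from $H_i$ have length at most $m/2$. Therefore
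$$\operatorname{Ant}(G_{i+1})\subseteq\Sigma_{m/2}\cup\{E_i\}\cup\operatorname{Ant}(E_i).$$
If $E_i$ was chosen in the reduced set $\Theta\cup\operatorname{Ant}(G_i)$, the right-hand side is contained in that set. Otherwise its only additional member is $G_i$, which is equivalent to no member of that set. In both cases $\Theta\cup\operatorname{Ant}(G_{i+1})$ satisfies the third condition of Definition 4.4. The first two conditions are immediate.

For item 3, if $E_i\in\Theta$ we use the decomposition $\alpha_i\,E_i\,\beta_i$. Otherwise $E_i$ is a factor of $G_i=\alpha\zeta\beta$. Then $E_i=\alpha'\zeta'\beta'$ for factors $\alpha',\zeta',\beta'$ of $\alpha,\zeta,\beta$, and we use $(\alpha_i\alpha')\,\zeta'\,(\beta'\beta_i)$. ∎

Item 3 allows us to store the rewritten formulas without copying any variable names.

**Proposition 4.6 (Halving).** *Equivalence of two members of $\Sigma_m$, given by positions in $D$, is decidable in space $O(m+\log n)$ with an oracle for equivalence in $\Sigma_{m/2}$. The algorithm and the constant do not depend on $m$.*

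*Proof.* Let $P,Q\in\Sigma_m$. First compute a normal form $P^*$ of $P$ over $\Sigma_{m/2}$. Then compute a normal form $Q^*$ of $Q$ over the reduced set $\Sigma_{m/2}\cup\operatorname{Ant}(P^*)$. Finally test whether $P^*\equiv Q^*$. By Lemma 4.5(1), this gives the right answer. We describe how the formulas are stored and how the tests are made.

*Storage.* In the first computation we store the current word $G_i=\alpha\zeta\beta$ by two bit masks over $P$, for $\alpha$ and $\beta$, and by the endpoints of $\zeta$ in $D$. In particular $|P^*|\le3m$.

In the second computation we keep the representation of $P^*$. We store the current word by two masks over $Q$ and by the endpoints of $\zeta$ in $D$ or in $P^*$. This word has length at most $5m$.

The candidates for $E_i$ are enumerated by their positions in $D$, $P^*$ or $G_i$. The proof of Lemma 4.5(3) tells us how to update the masks and endpoints, after which $G_i$ is discarded. All this takes $O(m+\log n)$ bits. Any symbol of a stored word can be located in $D$ by counting along the masks, with $O(\log n)$ further bits.

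*Tests.* Every test asks whether $G\equiv E$, for two formulas of length at most $5m$. By Lemma 4.5(2), the set $\operatorname{Ant}(G)\cup\operatorname{Ant}(E)$ is contained in a reduced set. During the search for $E_i$, this set is $\Theta\cup\operatorname{Ant}(G_i)$. For the final test it is $\Sigma_{m/2}\cup\operatorname{Ant}(P^*)\cup\operatorname{Ant}(Q^*)$.

We have $G\equiv E$ if and only if $\neg(G\to E)$ and $\neg(E\to G)$ are both unsatisfiable. We run the algorithm of Proposition 4.3 on these two formulas, supplying their symbols on demand and answering its oracle queries by (∗). The algorithm uses $O(m)$ bits. The comparisons and searches in (∗) need only a constant number of counters. ∎

### 4.4 Complexity of the Linear Systems

**Theorem 4.7 (Linear space).** *Every extension of CK by a subset of {ID, MP, CS, CEM}, other than CK+MP and CK+MP+ID, is decidable in deterministic space $O(n)$.*

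*Proof.* To decide whether $F$ is valid, let $D=\top\to F$ and $n=|D|$. We must decide whether the two subformulas $\top$ and $F$ of $D$ are equivalent.

Let $\sigma(m)$ be the space used to test equivalence in $\Sigma_m$. Atomic formulas are equivalent only when identical, so $\sigma(1)=O(\log n)$. For $m\ge2$ we use Proposition 4.6 and answer its queries recursively, one at a time. Hence
$$\sigma(m)\le\sigma(m/2)+O(m+\log n).$$
For the least power of two $m\ge n$, this gives $\sigma(m)=O(n+\log^2n)=O(n)$. ∎

## 5. Lower Bounds

Savitch's theorem [1970] gives $\mathrm{NSPACE}(N)\subseteq\mathrm{DSPACE}(N^2)$. It is open whether every language in $\mathrm{NSPACE}(N)$ can be decided in deterministic space $o(N^2)$. We show that Savitch's recursion can be written as a conditional formula of length $O(N^2)$ in any system without CEM, and of length only $O(N)$ in CK+MP{+ID}.

### 5.1 Encoding of Nondeterministic Linear Space

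Let $L\in\mathrm{NSPACE}(N)$. Choose a one-tape machine for $L$ that works in $O(N)$ cells. We may assume that for each input length it has a unique accepting configuration, which is its own successor.

Coding each cell by a constant number of bits, configurations become words in $\{0,1\}^s$ with $s=\Theta(N)$. The usual conjunction of conditions on $2\times3$ windows [Sipser 2013, proof of the Cook–Levin theorem] is a propositional formula $\operatorname{Step}(\bar x,\bar y)$ of length $O(s)$. Whenever $\xi$ codes a configuration, $\operatorname{Step}(\xi,\eta)$ holds exactly when $\eta$ codes one of its successors.

Let $\iota$ and $\omega$ code the initial and the accepting configuration. The input belongs to $L$ if and only if the graph on $\{0,1\}^s$ defined by Step has a walk of length exactly $2^s$ from $\iota$ to $\omega$.

We use the following variables:

- $x_i,y_i,z_i$ for $1\le i\le s$, describing the start, the end and the midpoint of a walk;
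- $h_0,\dots,h_s$, describing the height in the recursion tree;
- $\pi$ for the parity of the height, and $\rho$ to distinguish a second half from a first half.

For a variable $p$ write $p^1=p$ and $p^0=\neg p$. For $t,j\in\{0,1\}$ put $\gamma_{t,j}=\pi^{1-t}\wedge\rho^j$. The following sets say which values are copied to the first and to the second half:
$$R_0=\{(x_i,x_i),(z_i,y_i),(h_i,h_{i-1})\mid1\le i\le s\},$$
$$R_1=\{(z_i,x_i),(y_i,y_i),(h_i,h_{i-1})\mid1\le i\le s\}.$$
For a formula $C$, define
$$\operatorname{Half}_{t,j}(C)=\neg(C\Rightarrow\neg\gamma_{t,j})\ \wedge\bigwedge_{(p,q)\in R_j}\ \bigwedge_{e\in\{0,1\}}\Big(p^e\to\big(C\Rightarrow(\gamma_{t,j}\to q^e)\big)\Big),$$
$$\Phi(C)=\big(h_0\to\operatorname{Step}(\bar x,\bar y)\big)\ \wedge\bigwedge_{t,j\in\{0,1\}}\big((\neg h_0\wedge\pi^t)\to\operatorname{Half}_{t,j}(C)\big).$$
If $C$ has bounded length, then $\Phi(C)$ has length $\Theta(s)$. We define formulas $C_k$ and $\Psi_k$, for $0\le k\le s$, in two versions.

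- **(a)** $C_0=\bot$ and $\Psi_0=\Phi(C_0)$. For $k\ge1$, $C_k=h_{k-1}$ and $\Psi_k=\Phi(C_k)\wedge(C_k\Rightarrow\Psi_{k-1})$.
- **(b)** $C_k=\top$ for all $k$, and $\Psi_0=\Phi(\top)$. For $k\ge1$, $\Psi_k=(\top\Rightarrow\Psi_{k-1})$.

Put $\Lambda_k=h_k\wedge\bigwedge_{i<k}\neg h_i$. Let $F_a$ and $F_b$ be the two versions of
$$(\bar x=\iota)\wedge(\bar y=\omega)\wedge\Lambda_s\wedge\Psi_s,$$
where the equations stand for conjunctions of literals. Then $|F_a|=\Theta(N^2)$ and $|F_b|=\Theta(N)$. Both formulas can be written out from the input in space $O(\log N)$.

**Lemma 5.1 (Correctness of the encoding).** *If $\mathrm{CEM}\notin S$, then $F_a$ is satisfiable if and only if the input belongs to $L$. If $S$ is $\{\mathrm{MP}\}$ or $\{\mathrm{MP},\mathrm{ID}\}$, the same holds for $F_b$.*

*Proof.* In both versions, $\Psi_k$ implies $\Phi(C_k)$ and, for $k\ge1$, it implies $C_k\Rightarrow\Psi_{k-1}$. In version (b) the first implication holds because MP makes each $\Psi_i\to\Psi_{i-1}$ valid.

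Write $\bar x(w),\bar y(w),\bar z(w)$ for the words given by the values of these variables at $w$. We claim that if $w$ satisfies $\Lambda_k\wedge\Psi_k$, then there is a walk of length $2^k$ from $\bar x(w)$ to $\bar y(w)$.

For $k=0$ this follows from the first conjunct of $\Phi$. For $k\ge1$, let $t$ be the value of $\pi$ at $w$. Since $h_0$ is false at $w$, the formula $\operatorname{Half}_{t,j}(C_k)$ holds there for $j=0,1$. So some $w_j\in f(w,[C_k])$ satisfies $\gamma_{t,j}$. For each $(p,q)\in R_j$, the value of $q$ at $w_j$ equals that of $p$ at $w$. Thus $w_j$ satisfies $\Lambda_{k-1}$, and it also satisfies $\Psi_{k-1}$. By induction there are walks of length $2^{k-1}$ from $\bar x(w)$ to $\bar z(w)$ and from $\bar z(w)$ to $\bar y(w)$. This proves the claim. Taking $k=s$, satisfiability implies that the input is in $L$.

Conversely, let $\xi_0=\iota,\xi_1,\dots,\xi_{2^s}=\omega$ be a walk. Take as worlds the intervals $[l,l+2^k]\subseteq[0,2^s]$, where $0\le k\le s$ and $2^k$ divides $l$. Call $k$ the *height* of the interval. For $k\ge1$ let $\operatorname{Sons}(w)$ consist of the two halves of $w$, and for $k=0$ let it be empty. At $w=[l,l+2^k]$ we set the variables as follows:

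- $\bar x=\xi_l$ and $\bar y=\xi_{l+2^k}$;
- $\bar z=\xi_{l+2^{k-1}}$ if $k\ge1$, and $\bar z$ is arbitrary otherwise;
- $h_i$ is true exactly for $i=k$, and $\pi$ has value $k\bmod2$;
- $\rho$ is true exactly when $w$ is the second half of another world.

In version (a), let $f(w,X)=\{w\}$ if $w\in X$, and $f(w,X)=X\cap\operatorname{Sons}(w)$ otherwise. This model satisfies ID, MP and CS. At a world of height $k\ge1$ we have $f(w,[C_k])=\operatorname{Sons}(w)$.

In version (b), let $f(w,X)=X\cap(\{w\}\cup\operatorname{Sons}(w))$. This model satisfies ID and MP, and $f(w,[\top])=\{w\}\cup\operatorname{Sons}(w)$.

In either version, let $w$ have height $k\ge1$ and parity $t$. The only world in $f(w,[C_k])$ satisfying $\gamma_{t,j}$ is the first half of $w$ for $j=0$, and the second half for $j=1$. Note that $w$ itself has the wrong parity. These halves carry the values required by $R_j$. At height 0, the formula $\operatorname{Step}(\bar x,\bar y)$ holds. Hence $\Phi(C_k)$ holds at every world of height $k$.

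In version (a), it follows by induction that $\Psi_k$ holds at height $k$. In version (b), $\Phi(\top)$ holds everywhere, and so does every $\Psi_k$. In both cases the world $[0,2^s]$ satisfies the whole formula. ∎

### 5.2 Optimality of the Bounds

The Exponential Time Hypothesis (ETH) says that, for some $\delta>0$, 3-SAT on $k$ variables cannot be solved in time $O(2^{\delta k})$. By [Impagliazzo et al. 2001], it implies that 3-SAT cannot be solved in time $2^{o(k)}$ even when $k$ is the number of clauses.

**Theorem 5.2 (Optimality).**

1. *Under ETH, no logic CK+$S$ is decidable in space $o(n)$.*
2. *If some CK+$S$ with $\mathrm{CEM}\notin S$ is decidable in space $o(n)$, then every language in $\mathrm{NSPACE}(N)$ is decidable in deterministic space $o(N^2)$.*
3. *The same conclusion follows if CK+MP or CK+MP+ID is decidable in space $o(n^2)$. If either is decidable in space $O(n)$, then $\mathrm{NSPACE}(N)=\mathrm{DSPACE}(N)$.*
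4. *Unconditionally, neither CK+MP nor CK+MP+ID is decidable in space $o(n)$.*

*Proof.* For item 1, a 3-CNF formula with $k$ clauses has length $\Theta(k)$. One-world models show that it is satisfiable in CK+$S$ exactly when it is classically satisfiable. A machine that halts in space $o(k)$ on such inputs runs in time $2^{o(k)}$.

For items 2 and 3, let $L\in\mathrm{NSPACE}(N)$. Run the assumed algorithm on $\neg F_a$ or $\neg F_b$ respectively, recomputing each bit of that formula in space $O(\log N)$ when it is needed. By Lemma 5.1, the opposite of its answer decides $L$. The claims follow from $|F_a|=\Theta(N^2)$ and $|F_b|=\Theta(N)$.

For item 4, the same simulation would decide every language in $\mathrm{DSPACE}(N)$ in space $o(N)$. This contradicts the space hierarchy theorem [Sipser 2013]. ∎

**Remark 5.3.** The lower bounds that match Theorems 4.1 and 4.7 are conditional. Removing the hypotheses would settle major open problems. Suppose that $\mathrm{LOGSPACE}=\mathrm{P}$. The time bound of Theorem 4.1, together with padding to length $2^{O(n)}$, then puts CK+MP{+ID} in space $O(n)$. So any superlinear lower bound for these logics would separate the two classes. Similarly, CK+CEM is in coNP [Pattinson and Schröder 2011], so any superlogarithmic lower bound for it would separate LOGSPACE from NP.

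## 6. Conclusions, Comparison with Other Works and Future Work

Twelve of the fourteen standard systems are decidable in linear space, and the other two in quadratic space. Under ETH and the optimality of Savitch's theorem, none of these bounds can be improved by more than a constant factor.

The closest work is that of Olivetti, Pozzato and Schwind [2004; 2007]. We take from them the device of recovering the current state by replaying a stack, which they attribute to Hudelmaier and Viganò. Their stack entries name a formula and a label, at a logarithmic cost each. Ours contain only truth values.

Searching for a model one world at a time goes back to Ladner [1977]. Hemaspaandra [2000] proved that the modal logic K is decidable in linear space. Theorem 4.7 extends her result, since K embeds in CK by reading $\Box A$ as $\top\Rightarrow A$. The difficulties addressed by Lemma 4.2 and Section 4.3, repeated evaluation of antecedents and their equivalence, do not arise in K.

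Pattinson and Schröder [2011] give unlabelled calculi whose rules act on groups of conditionals with equivalent antecedents. Theorem 3.4 is a semantic counterpart of such rules, and we claim no novelty for its idea. For their coNP bounds they use dynamic programming, following Vardi [1989]. The table in Proposition 4.3 is in that spirit. Alenda, Olivetti and Pozzato [2016] give nested sequent calculi for several of the systems. Friedman and Halpern [1994] classify the complexity of the stronger preferential logics.

The encoding in Section 5 combines Savitch's midpoint recursion with the familiar way of forcing a binary tree by a modal formula [Ladner 1977]. The formula $F_b$ uses only the modality $\top\Rightarrow\cdot$, so the encoding also applies to the modal logic T. Hudelmaier [1996] states an $O(n\log n)$ space bound for T. If $n$ is read as the number of symbols of an arbitrary formula, that bound and our encoding would give $\mathrm{NSPACE}(N)\subseteq\mathrm{DSPACE}(N\log N)$, which is not known. The size measure matters here, since writing $\Box^s\Phi$ as a set of boxed clauses takes $\Theta(s^2)$ symbols. We make no use of that bound.

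Two questions remain.

1. Our lower bounds count symbols and use an unbounded number of variables. We do not know the optimal space when the number of variables is fixed.
2. Section 4.3 needs little more than replacement of equivalents and Proposition 4.3. It would be interesting to adapt it to stronger logics, in which conditionals with inequivalent antecedents also interact.

## References

Alenda, R., Olivetti, N., and Pozzato, G. L. 2016. Nested sequent calculi for normal conditional logics. *Journal of Logic and Computation* 26, 1.

Chellas, B. F. 1975. Basic conditional logic. *Journal of Philosophical Logic* 4, 133–153.

Friedman, N. and Halpern, J. Y. 1994. On the complexity of conditional logics. In *Proceedings of KR 1994*, 202–213.

Hemaspaandra, E. 2000. Modal satisfiability is in deterministic linear space. In *Proceedings of CSL 2000*, LNCS 1862. Springer.

Hudelmaier, J. 1996. Improved decision procedures for the modal logics K, T and S4. In *Proceedings of CSL 1995*, LNCS 1092. Springer.

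Impagliazzo, R., Paturi, R., and Zane, F. 2001. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63, 512–530.

Ladner, R. E. 1977. The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing* 6, 467–480.

Lewis, D. 1973. *Counterfactuals*. Blackwell.

Nute, D. 1980. *Topics in Conditional Logic*. Reidel.

Olivetti, N., Pozzato, G. L., and Schwind, C. B. 2004. A sequent calculus and a theorem prover for standard conditional logics. arXiv:cs/0407064.

Olivetti, N., Pozzato, G. L., and Schwind, C. B. 2007. A sequent calculus and a theorem prover for standard conditional logics. *ACM Transactions on Computational Logic* 8, 4.

Olivetti, N. and Schwind, C. B. 2001. A calculus and complexity bound for minimal conditional logic. In *Proceedings of ICTCS 2001*, LNCS 2202. Springer.

Pattinson, D. and Schröder, L. 2011. Generic modal cut elimination applied to conditional logics. *Logical Methods in Computer Science* 7, 1:4.

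Savitch, W. J. 1970. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4, 177–192.

Sipser, M. 2013. *Introduction to the Theory of Computation*, 3rd ed. Cengage.

Stalnaker, R. 1968. A theory of conditionals. In *Studies in Logical Theory*, N. Rescher, Ed. Blackwell, 98–112.

Vardi, M. Y. 1989. On the complexity of epistemic reasoning. In *Proceedings of LICS 1989*, 243–252.
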